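\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{iTheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\JP}{\mathcal{JP}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}

\title[The jellyfish presentation]{A short proof of the jellyfish presentation for the alternating group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Comes proved that for $n>1$ the jellyfish partition category $\JP(n)$ is equivalent to the category of tensor powers of the permutation representation of $A_n$, over fields of characteristic zero or of odd characteristic at least $n$. We give a short proof which works over every commutative ring in which $2$ is invertible. The main step is the identity $u^2w^2=(uw)^2$ in a commutative algebra of diagrams.
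\end{abstract}

\maketitle

\section{Introduction}

Fix a positive integer $n$ and a commutative ring $\kk$ in which $2$ is invertible, and let $S_n$ permute the coordinates of $V=\kk^n$. By the Schur--Weyl duality of Martin and Jones \cite{Mar,Jon}, the $S_n$-equivariant maps between tensor powers of $V$ all come from the partition category $\Par(n)$. The alternating group $A_n$ preserves the determinant $V^{\otimes n}\to\kk$ as well. Comes \cite{Com} adjoined to $\Par(n)$ a formal determinant, called a \emph{jellyfish}, and obtained a category $\JP(n)$ with a monoidal functor
\[
\Psi:\JP(n)\to\Rep(A_n)
\]
(see \S\ref{ss:JP}). We prove the following two statements.

\begin{iTheorem}\label{thm:full}
For every $n\geq1$, the functor $\Psi$ is full.
\end{iTheorem}

\begin{iTheorem}\label{thm:faithful}
For every $n>1$, the functor $\Psi$ is faithful. It is therefore a monoidal equivalence from $\JP(n)$ onto the full subcategory of $\Rep(A_n)$ on the objects $V^{\otimes k}$, $k\geq0$.
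\end{iTheorem}

These are the main results of \cite{Com}. There $\kk$ is a field with $\operatorname{char}\kk\neq2$, and Theorem \ref{thm:faithful} carries the further hypothesis that $\operatorname{char}\kk$ is $0$ or at least $n$. To our knowledge the case $2<\operatorname{char}\kk<n$ is new.

The difficulty in Theorem \ref{thm:faithful} is to deduce the pigeonhole principle from the defining relations: the morphism $x$ which tests whether $n+1$ inputs are pairwise distinct must vanish. To do so we multiply diagrams as one multiplies functions. Let $u$ be a jellyfish on the last $n$ inputs and $w$ a jellyfish on the first $n$. The relations say that $u^2$, $w^2$ and $uw$ are Gram determinants, and on distinct inputs these equal $1$, $1$ and $0$. Hence
\[
x=xu^2w^2=x(uw)^2=0.
\]
After this it is easy to write down a spanning set which $\Psi$ carries to a basis.

\subsection{Earlier work}
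In \cite[Lemma 5.1]{Com} the pigeonhole principle comes from a diagram with two upright and two rotated jellyfish, having both internal and dangling legs. This diagram is expanded in two ways as a sum over $S_n\times S_n$, and the terms with $n+1$ parts are collected. Their total coefficient is $(n-1)!$, which is the source of the restriction on the characteristic. A second lemma transfers the resulting relation to other diagrams. Lemma \ref{lem:pigeon} below replaces both lemmas, with no sum to expand and no sign or coefficient to compute. We also index our basis by tuples instead of partitions, so that we need not count the $A_n$-orbits or compare dimensions.

Several ideas are retained from \cite{Com}: pairing four jellyfish in two ways, separating $A_n$-orbits by adding a jellyfish to an orbit basis element, and the reduction to one jellyfish over a diagram with $n$ parts. The orbits themselves were studied by Bloss \cite{Blo}. Pearce-Crump \cite{PC} gave an account of the fullness half over $\mathbb R$ which avoids categories. The analogous presentation for $SO(n)$ is due to Lehrer and Zhang \cite{LZ}.

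The multiplication we use is also well known. On partition diagrams it gives Solomon's M\"obius algebra \cite{Sol} of the partition lattice, and it is a form of the gluing product of labeled graphs used by Freedman, Lov\'asz and Schrijver \cite{FLS}. Our contribution is to read the jellyfish relation inside this algebra. The only result we quote is the standard presentation of $\Par(n)$, which does not involve jellyfish.

\subsection{Outline}
We fix notation for partition diagrams in \S\ref{s:P}. In \S\ref{s:JP} we recall $\JP(n)$ and introduce the multiplication. Theorem \ref{thm:full} is proved in \S\ref{s:full}, and Theorem \ref{thm:faithful} in \S\ref{s:faithful}.

\section{The partition category}\label{s:P}

This section contains only standard material. We write $[k]=\{1,\ldots,k\}$.

\subsection{The category $\Par(n)$}
A \emph{partition diagram} $D:k\to\ell$ is a partition of the bottom vertices $1,\ldots,k$ and top vertices $1',\ldots,\ell'$ into nonempty \emph{parts}. We specify it by any graph having these parts as its components. The objects of $\Par(n)$ are the nonnegative integers, and its morphisms are the $\kk$-linear combinations of partition diagrams. To form $D'\circ D$, place $D'$ above $D$, erase the middle row, and multiply by $n$ for each component lying entirely in that row. The tensor product is juxtaposition. A permutation $\sigma$ is identified with the diagram joining each $r$ to $\sigma(r)'$, and these diagrams make $\Par(n)$ symmetric monoidal.

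The one-part diagrams $\mu:2\to1$, $\eta:0\to1$, $\Delta:1\to2$ and $\varepsilon:1\to0$ make the object $1$ a commutative Frobenius algebra. It is \emph{special} ($\mu\circ\Delta=1_1$) and has \emph{dimension $n$} ($\varepsilon\circ\eta=n$).

\begin{theorem}[\cite{Lac,RSW}]\label{thm:P}
As a $\kk$-linear symmetric monoidal category, $\Par(n)$ is freely generated by this special commutative Frobenius algebra of dimension $n$.
\end{theorem}

The cited papers state that cospans of finite sets form the free symmetric monoidal category on a special commutative Frobenius algebra. A cospan $[k]\to X\leftarrow[\ell]$ is a partition diagram together with one factor $\varepsilon\circ\eta$ for each point of $X$ outside both images, so linearizing and setting $\varepsilon\circ\eta=n$ gives the form above. See \cite{Eas} for another approach.

\subsection{The action on tensor powers}\label{ss:Phi}
Let $v_1,\ldots,v_n$ be the standard basis of $V$. For $\bi\in[n]^k$ and $\sigma\in S_n$ put $v_\bi=v_{i_1}\otimes\cdots\otimes v_{i_k}$ and $\sigma\bi=(\sigma(i_1),\ldots,\sigma(i_k))$. The symmetric monoidal functor $\Phi:\Par(n)\to\Rep(S_n)$ sends $k$ to $V^{\otimes k}$ and is given on diagrams as follows. Label the bottom row of $D$ by $\bh$ and the top row by $\bh'$. The coefficient of $v_{\bh'}$ in $\Phi(D)v_\bh$ is $1$ if the labeling is constant on every part, and $0$ otherwise.

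\section{The jellyfish partition category}\label{s:JP}

In this section we recall the definition of $\JP(n)$ and turn its main relation into an identity in a commutative algebra.

\subsection{The category $\JP(n)$ and the functor $\Psi$}\label{ss:JP}
Following \cite[\S3.2]{Com}, let $\JP(n)$ be the $\kk$-linear symmetric monoidal category generated by a special commutative Frobenius algebra $1$ of dimension $n$ and a morphism $j:n\to0$, with the relations
\begin{align}
j\circ\sigma&=(-1)^\sigma j\qquad(\sigma\in S_n),\label{eq:skew}\\
j\otimes j&=\sum_{\sigma\in S_n}(-1)^\sigma C_\sigma.\label{eq:jelly}
\end{align}
Here $C_\sigma:2n\to0$ has the parts $\{r,n+\sigma(r)\}$ for $r\in[n]$, and partition diagrams are regarded as morphisms of $\JP(n)$ by Theorem \ref{thm:P}. The one other relation for $j$ listed in \cite{Com} says that the braiding is natural with respect to $j$, which is part of being symmetric monoidal.

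The determinant is $A_n$-invariant and skew-symmetric, and it satisfies \eqref{eq:jelly} because $\det M\det N=\det(M^{T}N)$. So $\Phi$ extends to a functor $\Psi:\JP(n)\to\Rep(A_n)$ with $\Psi(j)=\det$.

Put $R_k=\Hom_{\JP(n)}(k,0)$. The cap $\varepsilon\circ\mu$ and cup $\Delta\circ\eta$ make $1$ self-dual, so bending the top row down is an isomorphism $\Hom_{\JP(n)}(k,\ell)\cong R_{k+\ell}$. On a partition diagram it merely renames the vertices. Since $\Psi$ is monoidal, it intertwines this isomorphism with the corresponding one in $\Rep(A_n)$. For both theorems it is therefore enough to study the maps
\begin{equation}\label{eq:Psi}
\Psi:R_k\to\Hom_{A_n}(V^{\otimes k},\kk).
\end{equation}
We view the target as the module of $A_n$-invariant functions on $[n]^k$. The indicator functions of the $A_n$-orbits form a basis for it.

\subsection{Multiplying diagrams}\label{ss:mult}
Let $\Delta_k:k\to2k$ be the diagram with parts $\{a,a',(k+a)'\}$ for $a\in[k]$. It is coassociative and cocommutative, with counit $\varepsilon^{\otimes k}$. Hence the convolution product
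\[
fg=(f\otimes g)\circ\Delta_k
\]
makes $R_k$ a commutative algebra, whose unit is the diagram without edges. Since $\Psi(\Delta_k)v_\bh=v_\bh\otimes v_\bh$, the map \eqref{eq:Psi} takes this product to the pointwise product of functions. Two partition diagrams are multiplied by superimposing their edges. In particular, the diagram $e_{a,b}$ whose only edge joins $a$ to $b$ is idempotent. We set $e_{a,a}=1$.

For $\ba\in[k]^n$ let $T_\ba:k\to n$ join each top vertex $r'$ to the bottom vertex $a_r$, and put $\langle\ba\rangle=j\circ T_\ba\in R_k$. The composite $C_\sigma\circ(T_\ba\otimes T_\bb)\circ\Delta_k$ is the diagram joining $a_r$ to $b_{\sigma(r)}$ for each $r$, that is, $\prod_r e_{a_r,b_{\sigma(r)}}$. Thus \eqref{eq:jelly} gives
\begin{equation}\label{eq:gram}
\langle\ba\rangle\langle\bb\rangle=\det\big(e_{a_r,b_s}\big)_{r,s\in[n]}.
\end{equation}

Given a partition diagram $D:k\to0$, write $a\sim b$ when $a$ and $b$ share a part, and set
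\[
x_D=D\prod_{a<b,\ a\not\sim b}(1-e_{a,b}).
\]
This is the usual orbit basis element (see \cite{BH}). Three properties can be read off the formula.
\begin{enumerate}
\item[(a)] $x_De_{a,b}$ equals $x_D$ if $a\sim b$, and $0$ otherwise.
\item[(b)] $x_D-D$ is a linear combination of diagrams with fewer parts than $D$. So, by induction, every partition diagram $k\to0$ lies in the span of the elements $x_D$.
\item[(c)] $\Psi(x_D)$ is the indicator function of $\{\bh\in[n]^k: h_a=h_b\Leftrightarrow a\sim b\}$.
\end{enumerate}

\section{Orbits and the fullness of $\Psi$}\label{s:full}

In this section we attach an element of $R_k$ to each $A_n$-orbit on $[n]^k$ and compute its image.

\subsection{One morphism for each orbit}
Let $\bi\in[n]^k$. Let $E_\bi:k\to n$ join each bottom vertex $a$ to the top vertex $(i_a)'$, and let $D_\bi:k\to0$ join $a$ to $b$ whenever $i_a=i_b$. The $E_\bi$ are exactly the diagrams $k\to n$ with one top vertex in each part, and the $D_\bi$ are exactly the diagrams $k\to0$ with at most $n$ parts. Put
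\[
x_\bi=x_{D_\bi},\qquad j_\bi=j\circ E_\bi.
\]
For $\sigma\in S_n$ we have $D_{\sigma\bi}=D_\bi$ and $E_{\sigma\bi}=\sigma\circ E_\bi$, so by \eqref{eq:skew}
\begin{equation}\label{eq:sign}
x_{\sigma\bi}=x_\bi,\qquad j_{\sigma\bi}=(-1)^\sigma j_\bi.
\end{equation}
Consequently the element
\[
y_O=x_\bi+j_\bi
\]
depends only on the $A_n$-orbit $O$ of $\bi$.

\begin{proposition}\label{prop:image}
The function $\Psi(y_O)$ is $1$ or $2$ times the indicator function of $O$.
\end{proposition}

\begin{proof}
By (c), $\Psi(x_\bi)$ is the indicator function of $S_n\bi$. If a transposition fixes $\bi$, then $S_n\bi=O$, and $j_\bi=0$ by \eqref{eq:sign}, so we are done.

Otherwise the stabilizer of $\bi$, being the symmetric group on the values omitted by $\bi$, is trivial. By \S\ref{ss:Phi}, $\Phi(E_\bi)v_\bh$ is the sum of $v_{\phi(1)}\otimes\cdots\otimes v_{\phi(n)}$ over all maps $\phi:[n]\to[n]$ with $\phi(i_a)=h_a$ for every $a$. The determinant of such a term is $(-1)^\phi$ if $\phi$ is a permutation, and $0$ if not. Hence $\Psi(y_O)$ vanishes outside $S_n\bi$ and takes the value $1+(-1)^\sigma$ at $\sigma\bi$.
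\end{proof}

\subsection{Proof of Theorem \ref{thm:full}}
Since $2$ is invertible, Proposition \ref{prop:image} shows that the $\Psi(y_O)$ form a basis for the target of \eqref{eq:Psi}. In particular, that map is surjective. \qed

\section{The faithfulness of $\Psi$}\label{s:faithful}

It remains to show that the $y_O$ span $R_k$ when $n>1$.

\subsection{The pigeonhole principle}

\begin{lemma}\label{lem:pigeon}
If $D:k\to0$ has more than $n$ parts, then $x_D=0$ in $\JP(n)$.
\end{lemma}

\begin{proof}
Choose vertices $a_0,\ldots,a_n$ in distinct parts of $D$, and put $u=\langle a_1,\ldots,a_n\rangle$ and $w=\langle a_0,\ldots,a_{n-1}\rangle$. By \eqref{eq:gram}, each of $u^2$, $w^2$ and $uw$ is the determinant of a matrix with entries of the form $e_{a_r,a_s}$. By (a), such an entry acts on $x_D$ as the scalar $\delta_{r,s}$. For $u^2$ and $w^2$ these scalars form the identity matrix, while for $uw$ the row belonging to $a_n$ is zero. Therefore $x_Du^2=x_Dw^2=x_D$ and $x_Duw=0$, and so
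\[
x_D=x_Du^2w^2=x_D(uw)^2=0.\qedhere
\]
\end{proof}

\begin{example}
Take $n=2$ and $k=3$, and let $t:3\to0$ be the one-part diagram. For $u=\langle2,3\rangle$ and $w=\langle1,2\rangle$ we find $u^2=1-e_{2,3}$, $w^2=1-e_{1,2}$ and $uw=t-e_{1,3}$. Hence
\[
0=u^2w^2-(uw)^2=1-e_{1,2}-e_{1,3}-e_{2,3}+2t,
\]
which is the relation obtained in \cite[Example 3.4]{Com}.
\end{example}

\subsection{A spanning set}

\begin{proposition}\label{prop:span}
If $n>1$, then the elements $y_O$ span $R_k$.
\end{proposition}

\begin{proof}
Pick a transposition $\tau\in S_n$. By \eqref{eq:sign}, the elements attached to the orbits of $\bi$ and $\tau\bi$ are $x_\bi+j_\bi$ and $x_\bi-j_\bi$. So it is enough to show that the $x_\bi$ and $j_\bi$ together span $R_k$.

Consider the morphisms $(j^{\otimes m}\otimes1_\ell)\circ E$, where $E$ is a partition diagram. Their linear combinations include the generators of $\JP(n)$. They are closed under composition by the interchange law, and under tensor product by naturality of the braiding. Hence they exhaust $\JP(n)$. By \eqref{eq:jelly} we may take $m\leq1$. Thus $R_k$ is spanned by the partition diagrams $k\to0$ and the morphisms $j\circ E$ with $E:k\to n$ a partition diagram.

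By (b) and Lemma \ref{lem:pigeon}, every partition diagram $k\to0$ is a linear combination of the $x_\bi$, and hence also of diagrams with at most $n$ parts. This holds for all $k$, so after bending the top row of $E$ down and back we may assume that $E$ has at most $n$ parts. If two top vertices of $E$ share a part, their transposition fixes $E$, and \eqref{eq:skew} gives $j\circ E=0$. If not, every part contains exactly one of the $n$ top vertices. Then $E=E_\bi$ for some $\bi$, and $j\circ E=j_\bi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:faithful}}
By Propositions \ref{prop:span} and \ref{prop:image}, the map \eqref{eq:Psi} sends the spanning family $(y_O)_O$ to a basis. It is therefore an isomorphism. \qed

\begin{remark}
Over a field, both remaining hypotheses are necessary for the equivalence. If $n=1$, then $\Psi(j)=\Psi(\varepsilon)\neq0$, but $j\neq\varepsilon$ because the relations preserve the parity of the number of jellyfish. If $n>1$ and $\operatorname{char}\kk=2$, then the determinant is $S_n$-invariant, so the image of $\Psi$ misses the indicator function of the $A_n$-orbit of $(1,\ldots,n)$.
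\end{remark}

\end{document}
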